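\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Sym}{\mathop{\rm Sym}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\cA}{{\cal A}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cE}{{\cal E}}
\newcommand{\head}[1]{\bigskip\noindent{\large\it #1}\par\medskip}
\newcommand{\step}[1]{\medskip\noindent{\it #1.}}
\newcommand{\result}[2]{\medskip\noindent{\bf Result #1.} {\it #2}\medskip}

\begin{document}
\begin{center}
{\Large\bf On the Exact $\Lambda$-Symmetry in a B-field Background\\[2mm]
and Its Algebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive the deformed $\Lambda$-symmetry of the point-split open superstring
in the decoupling limit, exactly in $\theta$ and in the $U(N)$ gauge field, for
nonlinear as well as linear $\Lambda$. On the noncommutative plane we integrate
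it in closed form, with no smallness assumption, and prove that the finite
transformations form an abelian group modulo gauge transformations. In higher
dimensions the algebra does not close, whichever background independent
ordering is used. For $d$ generic Hermitian $N\times N$ matrices with $N>d/2$,
the commutators preserve only $\Tr X^i[X^j,X^k]$ if $d=3,4$, and span all
variations if $d\geq5$.
\end{abstract}

\head{Introduction}

An open string couples to the B-field and to the gauge field of its brane
through
\be
\int_\Sigma B+\oint_{\partial\Sigma}A .
\ee
This coupling has the $\lambda$-symmetry $A\to A+d\lambda$ and, with our
orientation, the $\Lambda$-symmetry
\be
B\to B-d\Lambda,\qquad A\to A+\Lambda .
\ee
For constant $B$, point splitting turns the first into a Moyal gauge symmetry
\cite{SW}. Sheikh-Jabbari \cite{SJ} argued that the second is deformed too.
From a $U(1)$ calculation at first order in $A$, with $\Lambda$ linear in the
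coordinates, he proposed adding a Moyal bracket of $\Lambda$ and $A$ to the
variation of $B$.

Several related facts are known. For constant $d\Lambda$ the symmetry is the
background independence of \cite{SW,Seiberg}, which was tested at low orders in
$\theta$ in \cite{KZ}. For general $\Lambda$, the star products of $B$ and
$B+d\Lambda$ are equivalent as formal series \cite{JSW}. Adam, Ill\'an and
Janssen \cite{AIJ} inferred from T-duality that the matrix coordinates of
coincident branes transform as $\delta X^i\sim\Lambda_j[X^j,X^i]$, and Ferrari
\cite{Ferrari} checked the B-field gauge invariance of the Myers action at low
orders. Janssen and Marcos-Caballero \cite{JM} concluded that, in any
dimension, two such transformations commute up to a $U(N)$ transformation.

Here we first derive the transformation from the path integral, to all orders
in $A$ and $\theta$ (Result 1). It is the rule of \cite{AIJ}, with a definite
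ordering, applied to the covariant coordinates $X=x+\theta A$. Our main results
concern what this rule generates. In two dimensions we give the finite
transformation by a closed formula, valid for arbitrarily large fields, and
prove its group law (Result 2). In higher dimensions we show that the closure
found in \cite{JM} fails, already for $U(1)$ and linear $\Lambda$, and that
reordering cannot restore it (Result 3). For matrices we determine exactly which
directions the commutators span (Result 4).

\head{Calculations}

We treat two kinds of configurations $X^1,\dots,X^d$ together.

In the {\it Moyal case}, $[x^i,x^j]=i\theta^{ij}$ with $\theta$ invertible, and
the $x^i$ act on $\cH=L^2({\mathbb R}^{d/2})\otimes{\mathbb C}^N$. Let $\cA$ be
the algebra of bounded operators that depend smoothly, in norm, on translations
of $x$. These are the Weyl operators of the matrix valued functions with all
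derivatives bounded \cite{Cordes}. We set $X^i=x^i+\theta^{ij}A_j$ with
Hermitian $A_j\in\cA$.

In the {\it matrix case}, which describes D-instantons, the $X^i$ are Hermitian
matrices on $\cH={\mathbb C}^N$, and $\cA$ is the full matrix algebra.

In both cases a gauge transformation is conjugation by a unitary element of
$\cA$. We write
\be
Q^{ij}=-i[X^i,X^j].
\ee
In the Moyal case $Q=\theta-\theta\hat F\theta$, where
$\hat F_{ij}=\partial_iA_j-\partial_jA_i-i[A_i,A_j]$. For
$f=\int d^dk\,\tilde f(k)e^{ikx}$ define
\be
\Sym(O f)=\int d^dk\,\tilde f(k)\int_0^1ds\;e^{i(1-s)kX}\,O\,e^{iskX},
\qquad f(X)=\Sym(1f).
\ee
For polynomial $f$ this is the symmetrized product, with $O$ counted as one
factor. In $\Sym(OO'f)$ the two operators are inserted at independent fractions
$s,s'$ of the exponential. Duhamel's formula gives
\be\label{duh}
\begin{split}
[Y,f(X)]&=\Sym([Y,X^j]\,\partial_jf),\\
[Y,\Sym(Of)]&=\Sym([Y,O]f)+\Sym(O\,[Y,X^j]\,\partial_jf).
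\end{split}
\ee
The transformation we shall find is
\be\label{law}
\delta_\Lambda X^i=\Sym(Q^{ij}\Lambda_j).
\ee
By (\ref{duh}), $\delta_{d\chi}X^i=i[\chi(X),X^i]$ is a gauge transformation.

\step{The Ward identity}
We work on the upper half plane in the decoupling limit, keeping only the
$\theta$-dependent part of the propagator as in \cite{SJ}, and we include the
worldsheet fermions. The boundary fields then have the weight $e^{iS_0}$, with
$S_0=\frac12\int B_{ij}(x^i\dot x^j+\psi^i\psi^j)dt$ and $\theta=B^{-1}$. Thus
\be
\langle x^i(t)x^j(t')\rangle=\tfrac i2\theta^{ij}\,{\rm sgn}(t-t'),
\ee
and the $\psi$ propagator is a delta function. We add the path ordered vertex
$A_i\dot x^i+\frac12\hat F_{ij}\psi^i\psi^j$ and the sources
$J_ix^i+\eta_i\psi^i$, where $J$ and $\eta$ are smooth and compactly supported.

Point splitting discards the contractions of $\dot x$ and $\psi$ between gauge
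vertices, since they are supported at coincident points. Their contractions
with the sources replace $\dot x$ by $-\theta J$ and $\psi$ by $\theta\eta$.
The contraction of $\eta$ with itself adds $\frac12\eta\theta\eta$ to the
Lagrangian, and the remaining $x$ contractions build the Moyal product. So,
before the zero mode integral and the trace, the generating functional is
\be\label{U}
U_X[J,\eta]={\rm P}\exp\, i\!\int H\,dt,\qquad
H=J_iX^i+\tfrac12\eta_i\eta_jQ^{ij},
\ee
with later times on the left. This is the known D-instanton form of the
boundary interaction, cf.\ \cite{Ishibashi}. In the matrix case it is our
starting point.

Now add $d\Lambda$ to $B$ at heights $\sigma>\epsilon$. The fields at height
$\epsilon$ are $x_\epsilon=\rho_\epsilon*x$ and
$\psi_\epsilon=\rho_\epsilon*\psi$, where
$\rho_\epsilon(t)=\rho(t/\epsilon)/\epsilon$ and $\rho(y)=1/\pi(1+y^2)$ is the
Poisson kernel. By Stokes' theorem the action changes by
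\be
V_\epsilon=\int d\tau\left(\Lambda_j(x_\epsilon)\dot x_\epsilon^j
+\tfrac12(d\Lambda)_{ij}(x_\epsilon)\psi_\epsilon^i\psi_\epsilon^j\right).
\ee

Take $\Lambda_j=\zeta_je^{ikx}$, fix $\tau$, and put
$r(t)=\rho_\epsilon(t-\tau)$. The factor $e^{ikx_\epsilon(\tau)}$ shifts $J$ to
$J+kr$. Let $\langle O\rangle_t$ denote (\ref{U}) with this shifted source and
with $O$ inserted at time $t$. It obeys
$\partial_t\langle O\rangle_t=i\langle[O,H]\rangle_t$. The bosonic part of the
integrand of $iV_\epsilon$ therefore gives
\be\label{bos}
-i\!\int\! dt\,\dot r\,\langle\zeta X\rangle_t
=i\!\int\! dt\,r\,\langle(J+kr)Q\zeta\rangle_t
-\tfrac12\!\int\! dt\,r\,\eta_i\eta_j\langle[\zeta X,Q^{ij}]\rangle_t .
\ee
The fermionic part is $-e^{ikx_\epsilon}(k\psi_\epsilon)(\zeta\psi_\epsilon)$.
It gives minus the coefficient of $ab$ after the shift
$\eta\to\eta+r(ak+b\zeta)$, with $a,b$ odd. This is
\be\label{fer}
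-i\!\int\! dt\,r^2\langle kQ\zeta\rangle_t
-\int\! dt\,dt'\,r(t)r(t')\,\langle(kQ\eta)(\zeta Q\eta)\rangle_{t,t'},
\ee
where the two $\eta$'s keep the order written. The $r^2$ terms, which diverge
as $1/\epsilon$, cancel exactly between (\ref{bos}) and (\ref{fer}).

In the remaining terms we trade $\tau$ for $y=(t-\tau)/\epsilon$, and $t'$ for
$y'=(t'-\tau)/\epsilon$. As $\epsilon\to0$ the source $kr$ concentrates at $t$.
A fraction $s=\int_{-\infty}^y\rho$ of it lies before $t$, and the measure is
$\rho(y)dy=ds$. The same holds for $y'$. This produces the symmetrized
ordering, by the mechanism that gives straight Wilson lines in \cite{OO}.

To justify the limit, remove the term $(J+kr)x$ by passing to the interaction
picture. What remains is a Dyson series in translates of $A$ and its
derivatives. At each order in $\eta$ it is dominated by an exponential series
independent of $\epsilon$, and $t$ runs over a compact set, so dominated
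convergence applies. It also applies to the $k$-derivatives, acting on Schwartz
vectors, which covers polynomial $\Lambda$. Since (\ref{U}) is unitary at
$\eta=0$, the terms are polynomially bounded in $k$, which covers Schwartz
$\Lambda$.

The limit is the insertion into (\ref{U}), integrated over $t$, of
\be\label{ins}
iJ_i\,\delta_\Lambda X^i
-\tfrac12\eta_i\eta_j\Sym([\zeta X,Q^{ij}]e^{ikx})
-\Sym((kQ\eta)(\zeta Q\eta)e^{ikx}).
\ee
The Jacobi identity gives
$\eta_i\eta_j[Q^{il},X^j]=\frac12\eta_i\eta_j[Q^{ij},X^l]$. Together with
(\ref{duh}) it shows that the last two terms of (\ref{ins}) equal
\[
\eta_i\eta_j[\delta_\Lambda X^i,X^j]=\tfrac i2\eta_i\eta_j\,\delta_\Lambda Q^{ij}.
\]
Hence (\ref{ins}) is $i\delta_\Lambda H$. Since the term of $U_X$ linear in $J$
determines $X$, we have shown:

\result{1}{For every Schwartz or polynomial $\Lambda$, the insertion of
$iV_\epsilon$ tends to $\delta_\Lambda U_X$ as $\epsilon\to0$, exactly in
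$\theta$ and $A$ and for all $N$. The variation $\delta B=-d\Lambda$ is
compensated in $U_X$ by (\ref{law}), and by no other variation of $X$. In the
Moyal case this reads}
\be\label{dA}
\delta_\Lambda A_i=\Lambda_i(X)-\Sym(\hat F_{ik}\theta^{kj}\Lambda_j).
\ee

\step{Finite transformations in two dimensions}
Let $d=2$, let $\Lambda$ be real and Schwartz, and put
$f=\partial_1\Lambda_2-\partial_2\Lambda_1$. Decompose
\be
\Lambda=d\chi+\tfrac12(\partial_1u\,dx^2-\partial_2u\,dx^1),\qquad
\tilde\chi=-\frac{ik\cdot\tilde\Lambda}{k^2},\quad
\tilde u=-\frac{2\tilde f}{k^2}.
\ee
Both $\tilde\chi$ and $\tilde u$ are $O(1/|k|)$ at the origin, so they are
integrable with all their moments. With $Z=X^1+iX^2$, (\ref{duh}) gives
\be\label{dZ}
(\delta_\Lambda-\delta_{d\chi})Z=\tfrac12[Z,u(X)].
\ee
For $0\leq\alpha<\pi$ let $n=(\cos\alpha,\sin\alpha)$, and define
\be
L(\alpha)=n\cdot X,\qquad
h(\alpha,y)=-2\pi\int_{\mathbb R}\tilde f(rn)\,e^{iry}\,\frac{dr}{|r|}.
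\ee
The function $h$ is real, bounded and linear in $\Lambda$. Polar coordinates
give $u(X)=\int_0^\pi h(\alpha,L(\alpha))\,d\alpha/\pi$.

Put $w=e^{2i\alpha}$. In $L^2([0,\pi),d\alpha/\pi;\cH)$, let $\cH_+$ be the
closed span of the subspaces $w^m\cH$ with $m\geq0$. Let $\Pi$ be the projector
on $\cH_+$, and let $E:\cH\to\cH_+$ be the inclusion of the constants. The
multiplication operator $W=\exp(-h(\alpha,L(\alpha)))$ is bounded above and
below by positive constants. Hence so is the Toeplitz operator
$T=\Pi W|_{\cH_+}$. We define $X'=\Phi_\Lambda(X)$ by
\be\label{finite}
Z'=G^{-1/2}\,Z\,G^{1/2},\qquad G=E^\dagger\,T^{-1}E .
\ee
To prove the group law we adapt the factorization method for Lax equations
\cite{RS}, which for matrices covers pencils of Manakov's type \cite{Manakov},
to the unbounded operators $X^i$. The factorization of positive operator
functions is classical \cite{Devinatz}, and we rederive what is needed.

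First, $X'$ is again a configuration. In the Moyal case a translation changes
$L$ by a bounded operator that depends smoothly on the translation. By
Duhamel's formula, the $m$-th derivative of $e^{irL}$ is then $O((1+|r|)^m)$,
uniformly in $\alpha$. Translations commute with $\Pi$, $E$ and $w$. Hence $W$,
$T^{-1}$ and $G^{\pm1/2}$ are smooth in norm, and
$Z'-Z=G^{-1/2}[Z,G^{1/2}]\in\cA$. These operators also preserve the smooth
vectors of the Weyl operators, on which the next computation takes place.

Second, we intertwine $L$ and $L'=n\cdot X'$. Let $K=T^{-1}E$. Then
\[
WK=E+w^{-1}Ec+(\hbox{lower powers of }w),\qquad c=E^\dagger wWK.
\]
The operator $Z+wZ^\dagger=2e^{i\alpha}L$ commutes with $W$, so
\[
T(Z+wZ^\dagger)K=E(Z+Z^\dagger c)+wEZ^\dagger,\qquad TwK=wE+Ec .
\]
It follows that $(Z+wZ^\dagger)K=K(Z+[Z^\dagger,c])+wKZ^\dagger$. Applying
$E^\dagger$ gives $Z+[Z^\dagger,c]=G^{-1}ZG$. Thus $\kappa=KG^{-1/2}$ obeys
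\be\label{int}
(Z+wZ^\dagger)\,\kappa=\kappa Z'+w\,\kappa Z'^\dagger .
\ee

The relation $TK=E$ implies $(w^m\kappa)^\dagger W\kappa=\delta_{m0}$. The
subspaces $w^m\kappa\cH$ with $m\geq0$ also span $\cH_+$. Indeed, a nonzero
vector of $\cH_+$ has the form $w^m\xi$ with $\xi\in\cH_+$ and
$E^\dagger\xi\neq0$, and then $(w^mK)^\dagger Ww^m\xi=E^\dagger\xi\neq0$.
Therefore $g:\sum w^m\xi_m\mapsto\sum w^m\kappa\xi_m$ is bounded and
invertible, and
\be\label{fact}
[g,w]=0,\qquad g\cH_+=\cH_+,\qquad g^\dagger Wg=1 .
\ee
By (\ref{int}), the unitary operator $W^{1/2}g$ intertwines $L'$ with $L$ on
Laurent polynomials in $w$ with Schwartz coefficients. These form a core for
$L'$, which is a bounded perturbation of $n\cdot x$. So it intertwines the two
self-adjoint operators, and for every bounded Borel function $\phi$,
\be\label{func}
\phi(\alpha,L)\,g=g\,\phi(\alpha,L').
\ee

Third, we compose two transformations. Any invertible $g$ obeying (\ref{fact})
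gives $T^{-1}=g_+g_+^\dagger$, where $g_+=g|_{\cH_+}$. Hence
$G=g_0g_0^\dagger$, where $g_0=E^\dagger gE$ is the constant term of $g$. The
map $g\mapsto g_0$ is multiplicative, and the factor built above has
$g_0=G^{1/2}$. Let $g_1$ be that factor for $(\Lambda_1,X)$, and $g_2$ the one
for $(\Lambda_2,\Phi_{\Lambda_1}(X))$. By (\ref{func}),
\[
(g_1g_2)^\dagger e^{-h_1(\alpha,L)}e^{-h_2(\alpha,L)}g_1g_2
=g_2^\dagger e^{-h_2(\alpha,L')}g_2=1 .
\]
So $g_1g_2$ obeys (\ref{fact}) for $(\Lambda_1+\Lambda_2,X)$. If $G_{12}$
belongs to this last pair, then $V=G_{12}^{-1/2}G_1^{1/2}G_2^{1/2}$ is a
unitary element of $\cA$, and (\ref{finite}) gives
\be\label{group}
\Phi_{\Lambda_2}(\Phi_{\Lambda_1}(X))=V^\dagger\,\Phi_{\Lambda_1+\Lambda_2}(X)\,V .
\ee

Finally, for $t\Lambda$ we have $G=1+t\,u(X)+O(t^2)$, so (\ref{finite})
reproduces (\ref{dZ}) at $t=0$. By (\ref{group}) it does so at every $t$, up to
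a gauge transformation. The construction commutes with gauge transformations,
and we conclude:

\result{2}{Let $d=2$, in the Moyal or the matrix case, and let $N$ be
arbitrary. Formula (\ref{finite}) is defined for every configuration and every
real Schwartz $\Lambda$, and depends only on $d\Lambda$. It is an action of the
additive group of these one-forms on the gauge orbits. On the orbits,
$\Phi_{t\Lambda}$ integrates (\ref{law}) for all real $t$.}

\step{The algebra in higher dimensions}
Take $\Lambda_1=x^1dx^2$ and $\Lambda_2=x^3dx^2$. In this paragraph write
$a=X^1$, $c=X^3$, $O'=-i[O,X^2]$ and $a\circ b=\frac12(ab+ba)$. If $O$ is any
of the $X^i$, then $\delta_1O=a\circ O'$ and $\delta_2O=c\circ O'$. In
particular $X^2$ is inert, so
\[
[\delta_1,\delta_2]O=(a\circ c')\circ O'+c\circ(a\circ O')'
-(c\circ a')\circ O'-a\circ(c\circ O')' .
\]
This would vanish if $\circ$ were associative. Instead
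$(a\circ b)\circ c-a\circ(b\circ c)=\frac14[b,[a,c]]$, and we obtain
\be\label{anom}
[\delta_1,\delta_2]O=\tfrac14\Big([c',[a,O']]-[a',[c,O']]+[O'',[a,c]]\Big).
\ee
The commutator leaves $B$ fixed, so closure requires (\ref{anom}) to be a gauge
transformation.

In the Moyal case with $d\geq4$, choose canonical coordinates with
$\theta^{12}=\theta^{34}=1$. Consider the $U(1)$ field
\be\label{ex}
X^3=x^3+\sin x^2,\qquad X^4=x^4+\cos x^1,\qquad X^i=x^i\ \hbox{ otherwise}.
\ee
Here $a'=1$, $c'=0$ and $[a,c]=i\cos x^2$. The only nonzero component of
(\ref{anom}) is, as a Weyl symbol,
\be\label{exres}
[\delta_1,\delta_2]X^4=-\tfrac i4[\cos x^1,\cos x^2]
=\tfrac12\sin(\tfrac12)\,\sin x^1\sin x^2 .
\ee
Suppose the commutator were $i[\chi,X^i]$. Then $\chi$ would commute with $x^1$
and $x^2$, and so would be independent of them. The same would hold for
$i[\chi,X^4]=i[\chi,x^4]$, which contradicts (\ref{exres}). Tensoring with the
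unit matrix gives the example for every $N$.

Could another ordering help? Call a rule {\it background independent} if it has
the following properties for polynomial $\Lambda$. The variation $\delta X^i$
is a noncommutative polynomial in $X$, linear in $\Lambda$. It is covariant
under affine changes of coordinates and involves no other tensor. For exact
$\Lambda$ it is a gauge transformation with polynomial parameter.

For $\Lambda=\frac12f_{lj}x^ldx^j$ with $f$ antisymmetric, $GL(d)$ covariance
allows only
\[
\delta X^i=c_1\,\omega X^i+c_2\,f_{lj}X^lX^iX^j+c_3\,X^i\omega,\qquad
\omega=f_{lj}X^lX^j .
\]
A translation by $b$ changes $\Lambda$ by an exact form, and changes
$\delta X^i$ by
\[
(c_1+c_2+c_3)\,b^i\omega+c_2f_{lj}b^l[X^i,X^j].
\]
The second term is a gauge transformation. The variation $b^i\omega$ is not:
for $b$ along the third axis its parameter would commute with $X^1$ and $X^2$
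in the free algebra, and would be constant. So $c_1+c_2+c_3=0$. The combination
$c_1-c_3$ multiplies the gauge transformation $[\omega,X^i]$. Hence, for linear
$\Lambda$, the rule is a multiple of (\ref{law}) plus a gauge transformation.
Adding such gauge terms changes (\ref{anom}) only by a gauge transformation.

\result{3}{In the Moyal case with $d\geq4$ and any $N\geq1$, the transformations
(\ref{law}) do not close on gauge transformations, even for linear $\Lambda$.
The same holds for every background independent rule that is not pure gauge on
linear $\Lambda$.}

\step{The span of the commutators}
We turn to the matrix case, with $d\geq3$ and $N>d/2$. Let $\cE_X$ be the space
of all $\delta_\Lambda X$ with real polynomial $\Lambda$. A covector is a tuple
of Hermitian matrices $P_i$, acting by $\Tr P_i\,\delta X^i$. Put
\[
M=z-kX,\qquad D=\det M,\qquad \widetilde M=DM^{-1},
\]
\[
p_i=\Tr\widetilde MP_i,\qquad q^{ij}=\Tr\widetilde MQ^{ij}.
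\]
Since $\widetilde M$ commutes with $kX$, we have $k_iq^{ij}=0$. The values of
$P$ on $\cE_X$ are collected in the generating function
\be\label{ell}
\ell_P^{\,j}=\sum_{m\geq0}\frac{m+1}{z^{m+2}}\Tr P_i\,\delta_{(kx)^mdx^j}X^i
=\frac{\Tr(P_i\widetilde MQ^{ij}\widetilde M)}{D^2}.
\ee
On the cone $S=\{D=0\}\subset{\mathbb C}^{d+1}$ the matrix $\widetilde M$ has
rank at most one, so the numerator equals $p_iq^{ij}$ there. Any $P$ that
annihilates $\cE_X$ therefore obeys
\be\label{cond}
p_i\,q^{ij}=0\quad\hbox{on }S .
\ee

We solve (\ref{cond}) under three assumptions.
\begin{itemize}
\item[(a)] $M$ has corank at most one at each $(z,k)\neq0$ for which at most
three of the $k_i$ are nonzero.
\item[(b)] The plane curve $\Gamma$ given by $D(z,k_1,k_2,0,\dots,0)=0$ is
smooth.
\item[(c)] For odd $d$, $q$ has rank $d-1$ at some point of $\Gamma$. For even
$d$, it has rank $d-2$ at every point of $\Gamma$.
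\end{itemize}
These hold for generic complex $X$, and hence for Hermitian $X$ outside a
proper algebraic subset. For (a), the matrices of corank at least two have
codimension four and do not include the unit matrix. For (b), every smooth
plane curve is determinantal \cite{Beauville}.

For (c), fix $X^1$, $X^2$ and a point of $\Gamma$. There $\widetilde M$ has
rank one, so the skew form $\Tr\widetilde M[\,\cdot\,,\cdot\,]$ has rank
$2N-2$. Some combination $Y$ of $X^1$ and $X^2$ lies outside its radical, since
otherwise they would share an eigenvector and $\Gamma$ would contain a line.
The rank of $q$ is that of the skew Gram matrix of $Y,X^3,\dots,X^d$. For odd
$d$ this matrix is generically invertible, because $d-1\leq2N-2$. For even $d$
the vectors become dependent modulo the radical in codimension $2N-d\geq2$.
Where they are independent, the map to the Gram matrix is a submersion, and
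corank at least three occurs in codimension three. The bad $X^3,\dots,X^d$ thus
have codimension at least two at each point of the curve, which proves (c).

We need one fact in three dimensions. Set $k_4=\dots=k_d=0$, and let $I$ be the
ideal of $R={\mathbb C}[z,k_1,k_2,k_3]$ generated by the entries of
$\widetilde M$. By (a), their only common zero is the origin. In this situation
the theorem of Gulliksen and Neg{\aa}rd \cite{GN} gives the minimal free
resolution
\[
0\to R(-2N)\to R(-N-1)^{N^2}\to R(-N)^{2N^2-2}\to R(1-N)^{N^2}\to R
\]
of $R/I$. So the entries of $\widetilde M$ are linearly independent, and $R/I$
is Artinian Gorenstein with socle in degree $2N-4$. In particular
multiplication is a perfect pairing on $(R/I)_{N-2}=R_{N-2}$. A form $\gamma$
of degree $N-2$ satisfies
\be\label{gam}
k_1\gamma,\ k_2\gamma,\ k_3\gamma\in I
\ee
exactly when it is orthogonal to the hyperplane $\sum k_iR_{N-3}$. So $\gamma$
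is unique up to scale. The identity $k_iq^{ij}=0$ lets us normalize it by
\be\label{q3}
q^{ij}=\epsilon^{ijl}k_l\,\gamma\qquad(i,j\leq3),
\ee
and $\gamma\neq0$ because $Q^{12}\neq0$ by (b). For $N\geq3$ we have
$z\gamma\notin I$, since otherwise $\gamma$ would lie in the socle.

Now return to all the $k_i$. By (b), $S$ is irreducible, and its singular locus
meets the three-plane $k_3=\dots=k_d=0$ only at the origin. That locus
therefore has codimension at least two in $S$, and the hypersurface $S$ is
normal. Let $P$ obey (\ref{cond}).

For odd $d$, the kernel of $q$ at a general point of $S$ is spanned by $k$. So
$p\wedge k=0$ on $S$.

For $d=2m+2$, let $\nu=*(q^{\wedge m})$. Where this two-form is nonzero, it is
the wedge product of a basis of $\ker q$. There $p\wedge k=b\,\nu$, with $b$
regular. By (c) and the same intersection argument, the zeros of $\nu$ have
codimension at least two in $S$. By normality $b$ is a homogeneous polynomial,
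of degree $N-m(N-1)$. It is thus linear for $d=4$ and zero for $d\geq6$.

In all cases $p\wedge k-b\,\nu$ has degree $N$ and vanishes on $S$, where $b=0$
unless $d=4$. It is therefore a constant multiple of $D$. It also vanishes at
$k=0$, where $q=0$ and $D=z^N$. Hence
\be\label{pk}
p\wedge k=b\,\nu\quad\hbox{identically}.
\ee

If $b=0$, then $p_i$ is $k_i$ times a polynomial independent of $i$. For $d=3$,
(\ref{gam}) leaves at most one solution $P$ up to scale. For $d\geq4$, $p_4$
vanishes when $k_4=\dots=k_d=0$. The independence of the entries of
$\widetilde M$ then gives $P_4=0$, and in the same way every $P_i=0$.

For $d=4$ it follows that $b$ determines $P$. At $k_4=0$, the $(l,4)$ component
of (\ref{pk}) and (\ref{q3}) show that $b\gamma$ is a multiple of $p_4\in I$.
So $b$ has no $z$ term. The solutions of (\ref{cond}) therefore have dimension
at most $1$, $4$ and $0$ for $d=3$, $d=4$ and $d\geq5$ respectively.

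For $d=3,4$ these bounds are attained by the gradients of
\be
C^{ijk}=\Tr X^iQ^{jk}.
\ee
To see this, note that $(O,O')=\Tr O\Sym(O'e^{ikx})$ is a symmetric bilinear
form. For $\Lambda=e^{ikx}dx^j$,
\[
\delta_\Lambda C^{123}=(Q^{23},Q^{1j})+(Q^{31},Q^{2j})+(Q^{12},Q^{3j}).
\]
This vanishes by symmetry for $j\leq3$. For $j=4$ it is proportional to
$\epsilon_{abce}(Q^{ab},Q^{ce})$, so in $d=4$ we may rotate $k$ onto the first
axis. By (\ref{duh}) it is then proportional to
\[
\Tr e^{ikX}\big([X^2,Q^{34}]+[X^3,Q^{42}]+[X^4,Q^{23}]\big)=0 .
\]
The gradients are also independent. A nontrivial combination of the $C^{ijk}$
is the cubic term of three independent combinations of the $X^i$, and its
gradient vanishes only if these commute. Their span meets that of
$X^1,X^2,X^3$ in at least a plane. But $Q^{12},Q^{23},Q^{31}$ are linearly
independent by (\ref{q3}), so they cannot commute.

The solutions of (\ref{cond}) are thus exactly the annihilator of $\cE_X$. In
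particular $\cE_X$ contains all commutators $[\delta_\Lambda,\delta_{\Lambda'}]X$.
It also contains the translation $v=(1,0,\dots,0)$, which preserves the
$C^{ijk}$.

It remains to show that the commutators span $\cE_X$. Let $P$ annihilate all of
them at the point $X$. Keep $P$ fixed and regard
$\varphi_\Lambda=\Tr P_i\,\delta_\Lambda X^i$ as a function of $X$. Choose
$\Lambda_0$ with $\delta_{\Lambda_0}X=v$ at the given point. There
$\partial_v\varphi_\Lambda=\delta_\Lambda\varphi_{\Lambda_0}$ for every
$\Lambda$. If $P'$ is the gradient of $\varphi_{\Lambda_0}$, this says
$\partial_v\ell_P=\ell_{P'}$. Since $\partial_vM=-k_1$ and $\partial_vQ=0$,
\[
-k_1\,\partial_z\ell_P=\ell_{P'} .
\]
Multiplying by $D^3$ and restricting to $S$ gives
$k_1(\partial_zD)\,p_iq^{ij}=0$. As $S$ is irreducible, (\ref{cond}) holds, and
so $P$ annihilates $\cE_X$. We have proved:

\result{4}{Let $d\geq3$ and $N>d/2$. For Hermitian $X$ outside a proper
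algebraic subset, the variations $\delta_\Lambda X$ and the commutators
$[\delta_\Lambda,\delta_{\Lambda'}]X$ span the same space. For $d=3$ and $d=4$
it is the tangent space to the level set of the $\Tr X^i[X^j,X^k]$, which has
codimension $1$ and $4$ respectively. For $d\geq5$ it is the space of all
variations.}

\head{Discussion}

The law (\ref{dA}) places the deformation in the gauge field and keeps the
classical variation of $B$. In this it differs from the proposal of \cite{SJ},
whose bracket of $\Lambda$ with $A$ would be matrix valued for $N>1$ and could
not be absorbed in a closed string field.

The link with the Seiberg-Witten map suggested in \cite{SJ} becomes exact on
the plane. Given an ordinary Schwartz $U(1)$ field $a$ with longitudinal part
$d\chi$, set $x+\theta\hat A=e^{i\chi(x)}\Phi_a(x)e^{-i\chi(x)}$. Then
$\hat A=a+O(a^2)$, and gauge equivalent fields have gauge equivalent images. By
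(\ref{group}), this map carries the classical shift $a\to a+\Lambda$ into
$\Phi_\Lambda$, up to a gauge transformation.

In higher dimensions our conclusion differs from that of \cite{JM}. The
calculation there merges nested symmetrized products into a single one, and
(\ref{anom}) consists precisely of the associators dropped in that step.

Result 4 also constrains effective actions. Suppose a smooth function $S(X,B)$,
of any trace structure, is invariant under (\ref{law}) together with
$\delta B=-d\Lambda$. The commutators leave $B$ fixed, so they annihilate $S$
as a function of $X$. For $d\geq5$ and $N>d/2$, $S$ is then independent of $X$.
This includes six or more D-instantons in ten dimensions. The invariance found
in \cite{AIJ} by manipulations under the symmetrized trace therefore cannot
hold for these matrices as an exact identity under (\ref{law}). A similar
obstruction is known for diffeomorphisms \cite{dBS}.

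There is no conflict with Result 1, which is of first order in the departure of
$B$ from its constant value. Results 3 and 4 indicate that, for $d\geq3$, the
transformation of $X$ must depend on that departure at higher orders. We have
not computed this dependence, nor the corrections at finite $\alpha'$.

\begin{thebibliography}{99}
\bibitem{SW} N. Seiberg and E. Witten, hep-th/9908142.
\bibitem{SJ} M.M. Sheikh-Jabbari, hep-th/9910258.
\bibitem{Seiberg} N. Seiberg, hep-th/0008013.
\bibitem{KZ} M. Kreuzer and J.-G. Zhou, hep-th/9912174.
\bibitem{JSW} B. Jur\v{c}o, P. Schupp and J. Wess, hep-th/0005005 and
hep-th/0102129.
\bibitem{AIJ} J. Adam, I.A. Ill\'an and B. Janssen, hep-th/0507198.
\bibitem{Ferrari} F. Ferrari, arXiv:1301.3722.
\bibitem{JM} B. Janssen and A. Marcos-Caballero, arXiv:1003.5317.
\bibitem{Cordes} R. Beals, Duke Math. J. 44 (1977) 45; H.O. Cordes,
Manuscripta Math. 28 (1979) 51.
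\bibitem{Ishibashi} N. Ishibashi, hep-th/9909176; K. Okuyama, hep-th/9910138.
\bibitem{OO} Y. Okawa and H. Ooguri, hep-th/0012218 and hep-th/0104036.
\bibitem{RS} A.G. Reyman and M.A. Semenov-Tian-Shansky, Invent. Math. 54 (1979)
81; W.W. Symes, Invent. Math. 59 (1980) 13.
\bibitem{Manakov} S.V. Manakov, Funct. Anal. Appl. 10 (1976) 328.
\bibitem{Devinatz} A. Devinatz, Ann. of Math. 73 (1961) 458.
\bibitem{Beauville} A. Beauville, Michigan Math. J. 48 (2000) 39.
\bibitem{GN} T.H. Gulliksen and O.G. Neg{\aa}rd, C. R. Acad. Sci. Paris A 274
(1972) 16.
\bibitem{dBS} J. de Boer and K. Schalm, hep-th/0108161.
\end{thebibliography}

\end{document}
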